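\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hc}{\mathbf{H}_{\mathbf{C}}}
\newcommand{\PU}{\mathbf{PU}}
\newcommand{\diminf}{\underline{\dim}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\eps}{\varepsilon}

\title{Hausdorff dimension of complex hyperbolic limit sets: a covering proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dufloux's lower bound for the spherical dimension of Patterson-Sullivan measures and limit sets of discrete subgroups of $\PU(1,n)$, and of its consequence for Schottky subgroups in good position.

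The Ledrappier-Young formula is replaced by a compactness argument and a count of balls. The proof needs neither Zariski density nor ergodicity.
\end{abstract}

\section{Introduction}

Consider a non-elementary discrete group $\Gamma\subset\PU(1,n)$, $n\geq2$, with growth exponent $\delta_\Gamma$ and conical limit set $\Lambda_\Gamma^c\subset\partial\Hc^n$. For a Gromov metric on the boundary, $\Gamma$ acts conformally and $\Lambda^c_\Gamma$ has Hausdorff dimension $\delta_\Gamma$ (Bishop and Jones \cite{BJ}, Paulin \cite{Paulin}). For a spherical metric, conformality is lost. If $\dim_E$ denotes spherical Hausdorff dimension, the comparison theorem of Balogh, Tyson and Warhurst \cite{BTW} gives
\[ \max\{\delta_\Gamma/2,\ \delta_\Gamma-1\}\leq\dim_E(\Lambda_\Gamma^c)\leq\delta_\Gamma . \]

Dufloux \cite{Dufloux} showed that the loss is controlled by one number, the dimension $\dim(\lambda,Z)$ of the Bowen-Margulis-Sullivan (BMS) measure $\lambda$ along the centre $Z$ of the Heisenberg group (definition \ref{def.dim} below). Our purpose is to give a simpler proof of his result.

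\begin{theoremA}[theorem \ref{th.main}]
Assume that $\Gamma$ has finite BMS measure, and let $\mu$ be its Patterson-Sullivan measure. For $\mu$-almost every $\xi$,
\[ \delta_\Gamma-\tfrac12\dim(\lambda,Z)\ \leq\ \diminf(\mu,\xi)\ \leq\ \dim_E(\Lambda_\Gamma^c)\ \leq\ \delta_\Gamma , \]
where $\diminf(\mu,\xi)$ is the lower pointwise dimension for the spherical metric.
\end{theoremA}

This is theorem A of \cite{Dufloux}, together with the upper bounds stated in the body of that paper, and without the assumption that $\Gamma$ is Zariski-dense. It implies theorem C of \cite{Dufloux}:

\begin{theoremB}[corollary \ref{cor.schottky}]
For a Schottky subgroup $\Gamma$ in good position, $\dim(\lambda,Z)=0$ and the limit set satisfies $\dim_E(\Lambda_\Gamma)=\delta_\Gamma$.
\end{theoremB}

The proof in \cite{Dufloux} uses Winter's mixing theorem \cite{Winter}, constructs a transverse dimension, and establishes a version of the Ledrappier-Young formula \cite{LY}. This requires a maximal inequality and a differentiation theorem for conditional measures along a group action. Theorem A then follows from super-additivity of dimension and the known Gromov dimension of $\mu$. We use none of these steps. Besides the definitions, our analytic tools are the maximal ergodic inequality and the density theorem in Euclidean space.

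Here is the argument. Put $D=\dim(\lambda,Z)$. Over a compact set of large measure, a unit vertical segment of the Heisenberg group contains at most about $\rho^{-D}$ points that are $\rho$-separated, for some fixed small $\rho$. \emph{By compactness, the same bound holds in a thin tube around the segment.} Now a Euclidean ball of radius $r$ is, in Heisenberg geometry, a tube of length $\sqrt r$ and width $r$. Applying the bound at successive scales from $\sqrt r$ to $r$, we cover the typical points of this ball by about $r^{-D/2}$ Heisenberg balls of radius $r$. Each has mass at most about $r^{\delta_\Gamma}$, and the theorem follows.

The ingredients have precedents. The use of the fibration by $Z$ is Dufloux's. Passing from a fibre to its neighbours by compactness, and then iterating, is the idea of Bowen's inequality for the entropy of a factor map \cite[theorem 17]{Bowen}. Sorting orbits by their times of visit to a set of large measure is a standard device of entropy theory, see for instance \cite{Katok}. Iterating an estimate at one fixed scale also underlies the local entropy averages of Hochman and Shmerkin \cite{HS}, which are adapted to Heisenberg groups in \cite{Radial}.

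Among later works, Pozzetti, Sambarino and Wienhard \cite{PSW} recover and generalize the dimension formula of theorem B by means of hyperconvex Anosov representations. Recently Tong \cite{Tong} removed the maximal-function and differentiation estimates from the Ledrappier-Young argument for diffeomorphisms with a dominated splitting. His method compares conditional informations, using adapted partitions and transverse grids. The proof below involves no partition or entropy, and never projects a measure.

Section 2 defines $\dim(\lambda,Z)$ and section 3 proves the covering theorem. Section 4 recalls what is needed from complex hyperbolic geometry and Patterson-Sullivan theory. Theorems A and B are proved in section 5.

All balls are closed. A set is \emph{$\rho$-separated} if its distinct points are at distance $\geq\rho$. For a measure $\nu$ on a metric space we write
\[ \diminf(\nu,y)=\liminf_{r\to0}\frac{\log\nu(B(y,r))}{\log r}. \]

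\section{Dimension of conditional measures}

\subsection{The Heisenberg group}

Let $N=\C^{n-1}\times\R$, with identity element $e$ and group law
\[ (v,t)(w,s)=(v+w,\ t+s+\omega(v,w)),\qquad \omega(v,w)=2\operatorname{Im}\langle v,w\rangle . \]
The centre $Z$ is the kernel of the homomorphism $\pi(v,t)=v$. Since $|\omega(v,w)|\leq2|v||w|$, the gauge $\|(v,t)\|=\max\{|v|,|t|^{1/2}\}$ is subadditive, so
\[ d_H(p,q)=\|p^{-1}q\| \]
is a left-invariant metric. The automorphism $h_r(v,t)=(rv,r^2t)$ multiplies it by $r$. Balls $B(p,r)$ and separated subsets of $N$ refer to $d_H$, and we put $B_Z(r)=B(e,r)\cap Z$. The Euclidean metric and its balls are denoted by $d_E$ and $B_E(p,r)$.

We record two estimates. First, the volume of $B(p,r)$ is proportional to $r^{2n}$. If $\rho\leq1/4$ and $S\subset B(e,1)$ is $\rho$-separated, the balls of radius $\rho/3$ centred on $S$ are disjoint and lie in $B(e,4/3)$. Hence
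\begin{equation}\label{eq.crude}
\Card S\leq(4/\rho)^{2n}\leq\rho^{-4n}.
\end{equation}
Second, $(v,t)^{-1}(w,s)=(w-v,\ s-t-\omega(v,w-v))$. Hence
\begin{equation}\label{eq.euclid}
d_H(p,q)\leq\sqrt{(1+2R)\,d_E(p,q)}\qquad\text{if }\|p\|\leq R\text{ and }d_E(p,q)\leq1 .
\end{equation}

\subsection{Conditional measures along the centre}\label{sub.standing}

Until the end of section 3 we make the following assumptions.
\begin{enumerate}
\item $X$ is a locally compact second countable Hausdorff space, on which $N$ acts continuously on the right with discrete stabilizers.
\item $x\mapsto xa_s$ ($s\in\R$) is a continuous flow on $X$ such that
\begin{equation}\label{eq.commute}
x\,p\,a_s=x\,a_s\,h_{e^s}(p)\qquad(x\in X,\ p\in N).
\end{equation}
\item $\lambda$ is a Borel probability measure on $X$, invariant under the flow.
\end{enumerate}
In the application, $X=\Gamma\backslash\PU(1,n)$ with its frame flow and BMS measure.

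The conditional (or leafwise) measures of $\lambda$ along $Z$ form a Borel family $(\sigma_x)_{x\in X}$ of Radon measures on $Z$, defined almost everywhere and up to scalars; see \cite[section 4]{BQ} and \cite[section 6]{EL}. We use only the following basic properties.
\begin{itemize}
\item[(C1)] There is a conull Borel set $X'$ such that $e\in\operatorname{supp}\sigma_x$ for $x\in X'$, and such that $\sigma_{xz}$ is proportional to $U\mapsto\sigma_x(zU)$ whenever $z\in Z$ and $x,xz\in X'$.
\item[(C2)] If $X''$ is a conull Borel set, then for almost every $x$ one has $xz\in X''$ for $\sigma_x$-almost every $z$.
\end{itemize}

\begin{definition}\label{def.dim}
The dimension of $\lambda$ along $Z$ is
\[ \dim(\lambda,Z)=\operatorname*{ess\,sup}_{x\in X}\ \limsup_{r\to0}\frac{\log\sigma_x(B_Z(r))}{\log r}\ \geq0 . \]
\end{definition}

In \cite{Dufloux}, $\dim(\lambda,Z)$ is defined as the almost sure limit of the same ratio, after showing that this limit exists and is constant. The two definitions therefore agree in the setting of that paper. We shall not need the existence of the limit.

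\section{A covering theorem}

Put $D=\dim(\lambda,Z)$, assume that $D$ is finite, and fix $\eps\in(0,1)$.

\subsection{Thin tubes}

\begin{lemma}\label{lemma.tube}
There exist $\rho,\theta\in(0,1)$ with $\rho^\eps\leq1/4$, and a compact set $L\subset X$ with $\lambda(X\setminus L)<\eps^2$, such that for every $x\in L$, every $\rho$-separated subset of
\[ \{p\in B(e,1)\ ;\ |\pi(p)|\leq\theta,\ xp\in L\} \]
has at most $\rho^{-D-\eps}$ elements.
\end{lemma}

\begin{proof}
By the definition of $D$, almost every $x$ satisfies
\begin{equation}\label{eq.mass}
\sigma_x(B_Z(\rho/3))\geq\rho^{D+\eps}\,\sigma_x(B_Z(3))
\end{equation}
for all sufficiently small $\rho$. Fix $\rho$ so small that $\rho^\eps\leq1/4$ and \eqref{eq.mass} holds on a set of measure $>1-\eps^2$. By inner regularity, \eqref{eq.mass} holds on a compact set $L\subset X'$ of measure $>1-\eps^2$.

We first treat the case $\theta=0$. Let $x\in L$, and let $z_1,\dots,z_m\in B_Z(1)$ be at mutual distances $\geq\rho$, with $xz_i\in L$. By (C1) and \eqref{eq.mass} at the point $xz_i$,
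\[ \sigma_x(z_iB_Z(\rho/3))\geq\rho^{D+\eps}\sigma_x(z_iB_Z(3))\geq\rho^{D+\eps}\sigma_x(B_Z(2)). \]
The sets $z_iB_Z(\rho/3)$ are disjoint and lie in $B_Z(2)$, whose measure is positive and finite. Thus $m\leq\rho^{-D-\eps}$.

Now let $m=\lfloor\rho^{-D-\eps}\rfloor+1$, and consider the set of all $(x,p_1,\dots,p_m)\in L\times B(e,1)^m$ such that $xp_i\in L$ for all $i$ and $d_H(p_i,p_j)\geq\rho$ for $i\neq j$. This set is compact. By the case just treated, the continuous function $\max_i|\pi(p_i)|$ does not vanish on it. So this function is everywhere greater than some $\theta\in(0,1)$, which is the claim.
\end{proof}

\subsection{Iteration}

Keep $\rho$, $\theta$ and $L$ as in the lemma, and let $a=a_{\log(1/\rho)}$. Define
\[ Y=\bigl\{y\in X\ ;\ \Card\{0\leq j<m\ ;\ ya^j\notin L\}\leq\eps m\ \text{ for all }m\geq1\bigr\}. \]
The maximal ergodic inequality \cite[corollary 1.16.1]{Walters} says that, for any probability-preserving map, the set where some Birkhoff average of a function $f\geq0$ exceeds $\eps$ has measure at most $\eps^{-1}\int f$. With $f=\mathbf 1_{X\setminus L}$ it gives
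\begin{equation}\label{eq.Y}
\lambda(X\setminus Y)<\eps .
\end{equation}

\begin{theorem}\label{th.cover}
Let $x\in X$ and let $k\geq1$ be an integer. Let $P\subset N$ satisfy $xP\subset Y$ and
\[ d_H(p,q)\leq\rho^k,\qquad|\pi(p)-\pi(q)|\leq\theta\rho^{2k}\qquad(p,q\in P). \]
Then $P$ is covered by at most $\rho^{-(D+(8n+2)\eps)k}$ balls $B(q,\rho^i)$, each with $xqa^i\in L$ and $i\geq2(1-\eps)k-1$.
\end{theorem}

\begin{proof}
For $J\subset\{0,\dots,2k-1\}$, let $P_J$ be the set of $p\in P$ such that
\[ \{0\leq j<2k\ ;\ xpa^j\notin L\}=J . \]
There are $4^k\leq\rho^{-\eps k}$ sets $J$. Fix one for which $P_J$ is non-empty. Since $xP\subset Y$, we have $\Card J\leq2\eps k$.

Let $q\in P_J$ and $k\leq j<2k$. Choose a maximal $\rho^{j+1}$-separated subset $S$ of $P_J\cap B(q,\rho^j)$. The balls of radius $\rho^{j+1}$ centred on $S$ cover $P_J\cap B(q,\rho^j)$. The map
\[ p\mapsto p'=h_{\rho^{-j}}(q^{-1}p) \]
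sends $S$ bijectively to a $\rho$-separated subset of $B(e,1)$, so $\Card S\leq\rho^{-4n}$ by \eqref{eq.crude}. If $j\notin J$, the point $y=xqa^j$ lies in $L$, and for $p\in S$ we have
\[ yp'=xpa^j\in L,\qquad|\pi(p')|\leq\theta\rho^{2k-j}\leq\theta , \]
the equality being \eqref{eq.commute}. In that case lemma \ref{lemma.tube} gives $\Card S\leq\rho^{-D-\eps}$.

Start from one ball of radius $\rho^k$ centred in $P_J$; it contains $P_J$. Apply the previous step for $j=k,\dots,2k-1$ in turn. At most $2\eps k$ of these $k$ indices lie in $J$, so we obtain a cover of $P_J$ by at most
\[ \rho^{-(D+\eps)k}\,\rho^{-8n\eps k} \]
balls of radius $\rho^{2k}$ centred in $P_J$. Let $i$ be the largest element of $\{0,\dots,2k-1\}\setminus J$. Then $i\geq2k-1-2\eps k$, and $xqa^i\in L$ for all $q\in P_J$. Enlarge the balls to radius $\rho^i$, and take the union over $J$.
\end{proof}

\section{Patterson-Sullivan theory}

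\subsection{Complex hyperbolic space}

We refer to \cite{Goldman} for this subsection. The curvature of $\Hc^n$ is normalized to lie in $[-4,-1]$. Fix an Iwasawa decomposition $G=\PU(1,n)=KAN$. Let $o$ be the point fixed by $K$, and let $M$ be the centralizer of $A$ in $K$; it normalizes $N$. We identify $N$ with the Heisenberg group and write $A=\{a_s\}$, in such a way that $s\mapsto a_so$ is a unit speed geodesic and $a_{-s}\,p\,a_s=h_{e^s}(p)$.

For $g\in G$, let $g^-$ and $g^+$ be the backward and forward endpoints of the geodesic $s\mapsto ga_so$. For $p\in N$ one has $(gp)^-=g^-$, and
\[ \phi_g:N\to\partial\Hc^n\setminus\{g^-\},\qquad\phi_g(p)=(gp)^+ \]
is a diffeomorphism. In particular it is locally bilipschitz from the Euclidean to the spherical metric. A \emph{chain} is the boundary of a complex geodesic. The set $\phi_g(Z)\cup\{g^-\}$ is the chain through $g^-$ and $g^+$.

\subsection{Bowen-Margulis-Sullivan measure}

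We follow \cite{Roblin}. Let $\Gamma\subset G$ be discrete and non-elementary, and write $\delta=\delta_\Gamma$. Let $b_\xi(y,y')=\lim_{w\to\xi}\bigl(d(y,w)-d(y',w)\bigr)$ be the Busemann cocycle. A Patterson-Sullivan density is a family of finite measures $(\mu_y)_{y\in\Hc^n}$, with support the limit set $\Lambda_\Gamma$, such that
\[ \gamma_*\mu_y=\mu_{\gamma y}\quad(\gamma\in\Gamma),\qquad\frac{\mathrm d\mu_{y'}}{\mathrm d\mu_y}(\xi)=e^{\delta b_\xi(y,y')} . \]
Put $\mu=\mu_o$. In the Hopf coordinates $(\eta,\xi,t)=(g^-,g^+,b_{g^-}(go,o))$ on $G/M$, the BMS measure is
\begin{equation}\label{eq.bms}
e^{\delta(b_\eta(o,go)+b_\xi(o,go))}\,\mathrm d\mu(\eta)\,\mathrm d\mu(\xi)\,\mathrm dt .
\end{equation}
Its $M$-invariant lift to $G$ descends to an $A$-invariant measure $\lambda$ on $X=\Gamma\backslash G$. We assume that $\lambda$ is finite and rescale it to a probability measure. The assumptions of subsection \ref{sub.standing} then hold.

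For $g\in G$, define a Radon measure $\nu_g$ on $N$ by
\[ \mathrm d\nu_g(p)=e^{\delta b_\xi(o,gpo)}\,\mathrm d\mu(\xi),\qquad\xi=\phi_g(p). \]
The density is positive and continuous. So, for the Euclidean metric on $N$ and the spherical metric on the boundary,
\begin{equation}\label{eq.chart}
\diminf(\nu_g,p)=\diminf(\mu,\phi_g(p)).
\end{equation}
For a $\Gamma$-invariant Borel set $E\subset\partial\Hc^n$, put $X_E=\{\Gamma g\ ;\ g^+\in E\}$. The following facts are classical; the first is the easy half of the shadow lemma.

\begin{lemma}\label{lemma.ps}
\begin{enumerate}
\item For each compact $L\subset X$ there is a constant $C$ such that $\nu_g(B(q,e^{-s}))\leq Ce^{-\delta s}$ whenever $\Gamma gqa_s\in L$.
\item If $E$ is a $\Gamma$-invariant Borel set with $\mu(E)>0$, then $\lambda(X_E)>0$.
\item If $V\subset X$ is a Borel set with $\lambda(V)>0$, there is $g\in G$ such that $\nu_g\{p\ ;\ \Gamma gp\in V\}>0$.
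\end{enumerate}
\end{lemma}

\begin{proof}
1. The definition of $\nu_g$ gives $\nu_{\gamma g}=\nu_g$ for $\gamma\in\Gamma$, and $\nu_{gq}(U)=\nu_g(qU)$ for $q\in N$. Since $ga_sh_{e^s}(p)=gpa_s$ and $b_{(gp)^+}(gpo,gpa_so)=s$, it also gives $\nu_{ga_s}(h_{e^s}U)=e^{\delta s}\nu_g(U)$. Therefore
\[ \nu_g(B(q,e^{-s}))=e^{-\delta s}\,\nu_{gqa_s}(B(e,1)). \]
The function $g\mapsto\nu_g(B(e,1))$ is $\Gamma$-invariant. It is locally bounded because $b_\xi(o,gpo)\leq d(o,gpo)$. So it is bounded over $L$.

2. As $\mu$ is not a point mass, the pairs $(\eta,\xi)$ with $\xi\in E$ and $\eta\neq\xi$ have positive $\mu\otimes\mu$ measure. Apply \eqref{eq.bms}.

3. Fixing $\eta$ and $t$ amounts to restricting $g$ to a coset $g_0NM$. By \eqref{eq.bms} and Fubini's theorem, there are $g_0\in G$ and $m\in M$ such that $\Gamma g_0pm\in V$ for a set of $p$ of positive $\nu_{g_0}$-measure. Take $g=g_0m$. For $p'=m^{-1}pm$ we have $gp'=g_0pm$ and $\phi_g(p')=\phi_{g_0}(p)$, so $g$ is as required.
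\end{proof}

\section{Hausdorff dimension of limit sets}

\subsection{The lower bound}

We use two textbook facts.
\begin{itemize}
\item \emph{Density theorem} \cite[corollary 2.14]{Mattila}. If $\nu$ is a Radon measure on a Euclidean space and $F$ is a Borel set, then $\nu(F\cap B_E(p,r))/\nu(B_E(p,r))\to1$ as $r\to0$, for $\nu$-almost every $p\in F$.
\item \emph{Mass distribution principle} \cite[proposition 2.3]{Falconer}. If $\nu$ is a finite measure on a Euclidean space and $\diminf(\nu,\cdot)\geq s$ on a Borel set $F$ of positive measure, then $F$ has Hausdorff dimension at least $s$.
\end{itemize}

\begin{theorem}\label{th.main}
Let $\Gamma$ be a non-elementary discrete subgroup of $\PU(1,n)$ with finite BMS measure $\lambda$. For the spherical metric and $\mu$-almost every $\xi$,
\[ \delta-\tfrac12\dim(\lambda,Z)\leq\diminf(\mu,\xi)\leq\dim_E(\Lambda_\Gamma^c)\leq\delta . \]
\end{theorem}

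\begin{proof}
\emph{First inequality.} We may assume that $D=\dim(\lambda,Z)$ is finite. Suppose that for some $\tau<\delta-D/2$ the Borel set
\[ E=\{\xi\ ;\ \diminf(\mu,\xi)<\tau\} \]
has positive $\mu$-measure. It is $\Gamma$-invariant, because each $\gamma\in\Gamma$ is a diffeomorphism of the sphere and $\mathrm d\gamma_*\mu/\mathrm d\mu$ is bounded away from $0$ and $\infty$. By lemma \ref{lemma.ps}.2 we can choose $\eps>0$ such that
\[ \eps<\lambda(X_E),\qquad\tau\leq(1-\eps)\delta-D/2-(4n+1)\eps . \]
Let $\rho,\theta,L,Y$ be as in section 3. By \eqref{eq.Y}, $\lambda(Y\cap X_E)>0$. By lemma \ref{lemma.ps}.3, there are $g\in G$ and $R>0$ such that
\[ F=\{p\in B(e,R)\ ;\ \Gamma gp\in Y\cap X_E\} \]
has positive $\nu_g$-measure. Note that $\phi_g(F)\subset E$.

Put $r_k=\theta\rho^{2k}/(2+4R)$. For any $p\in F$ and $k\geq1$, the set $P=F\cap B_E(p,r_k)$ has Euclidean diameter at most $\theta\rho^{2k}/(1+2R)$. By \eqref{eq.euclid}, it satisfies the hypotheses of theorem \ref{th.cover} with $x=\Gamma g$. That theorem and lemma \ref{lemma.ps}.1 give
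\[ \nu_g(F\cap B_E(p,r_k))\leq\rho^{-(D+(8n+2)\eps)k}\cdot C\rho^{\delta(2(1-\eps)k-1)}\leq C\rho^{-\delta}\rho^{2k\tau}=C'r_k^\tau , \]
with $C'$ independent of $k$. By the density theorem, there is $p\in F$ such that $\nu_g(B_E(p,r_k))\leq2C'r_k^\tau$ for all large $k$. As the ratio $r_{k+1}/r_k$ is constant, the Euclidean lower dimension of $\nu_g$ at $p$ is at least $\tau$. By \eqref{eq.chart}, this contradicts $\phi_g(p)\in E$.

\emph{Second inequality.} By Poincar\'e recurrence, $g^+$ is a conical limit point for $\lambda$-almost every $\Gamma g$. So $\Lambda_\Gamma^c$ has full $\mu$-measure, by lemma \ref{lemma.ps}.2. If $s>\dim_E(\Lambda_\Gamma^c)$, the mass distribution principle shows that $\{\xi\in\Lambda_\Gamma^c\ ;\ \diminf(\mu,\xi)\geq s\}$ is $\mu$-null.

\emph{Third inequality.} For every conical limit point $\xi$ there is an integer $R$ such that $\xi$ lies in the shadow, seen from $o$, of infinitely many balls $B(\gamma o,R)$, $\gamma\in\Gamma$. The curvature being $\leq-1$, such a shadow has angular diameter $O_R(e^{-d(o,\gamma o)})$. For $s>\delta$ the series $\sum_\gamma e^{-sd(o,\gamma o)}$ converges, so $\Lambda_\Gamma^c$ has zero $s$-dimensional Hausdorff measure.
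\end{proof}

\subsection{Schottky subgroups in good position}

We recall the definition from \cite{Dufloux}. Let $W\subset G$ be a finite set of at least two hyperbolic isometries, disjoint from $W^{-1}$. Suppose given open sets $U(w)\subset\partial\Hc^n$, $w\in W\cup W^{-1}$, with pairwise disjoint closures, such that
\[ w\bigl(\partial\Hc^n\setminus U(w^{-1})\bigr)\subset U(w) . \]
The Schottky group $\Gamma$ generated by $W$ is \emph{in good position} if no chain meets three of the sets $U(w)$.

Like every Schottky group, $\Gamma$ is free on $W$ and convex cocompact, so its BMS measure is finite and $\Lambda_\Gamma=\Lambda_\Gamma^c$. Moreover $\Lambda_\Gamma$ is equivariantly identified with the set of ends of the Cayley tree of $\Gamma$, and an infinite reduced word beginning with $w$ represents a point of $U(w)$. The deduction below is that of \cite{Dufloux}, in shortened form.

\begin{corollary}\label{cor.schottky}
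If $\Gamma$ is in good position, then $\dim(\lambda,Z)=0$ and $\dim_E(\Lambda_\Gamma)=\delta_\Gamma$.
\end{corollary}

\begin{proof}
Three distinct limit points span a tripod in the Cayley tree. An element of $\Gamma$ moves the centre of this tripod to the identity, and so moves the three points into three different sets $U(w)$. As $G$ preserves the family of chains, no chain contains three limit points.

By \eqref{eq.bms}, the set $X''=\{\Gamma g\ ;\ g^-,g^+\in\Lambda_\Gamma\}$ is conull. If $\Gamma g$ and $\Gamma gz$ both belonged to $X''$ for some $z\in Z\setminus\{e\}$, then $g^-$, $g^+$ and $(gz)^+$ would be three distinct limit points on a chain. By (C2), almost every $\sigma_x$ is therefore a point mass at $e$. Hence $\dim(\lambda,Z)=0$, and theorem \ref{th.main} gives the result.
\end{proof}

\subsection{Discussion}

The only dynamical property of $\lambda$ used above is that it is a finite invariant measure. This is why Zariski density can be dropped. For example, take a cocompact lattice in the stabilizer of a complex geodesic. Then $\delta_\Gamma=2$, the limit set is a chain, and the measures $\sigma_x$ are Haar measures, so $\dim(\lambda,Z)=2$. The lower bound of theorem A is $1$, and it is attained.

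Two other statements of \cite{Dufloux} are not reproved here, and theorems A and B do not depend on them. One is the Ledrappier-Young formula for general group actions, which served there as the tool for theorem A. The other is the inequality $\dim(\lambda,Z)<2$ for Zariski-dense geometrically finite groups that are not lattices. Combined with theorem A, the latter yields $\dim_E(\Lambda_\Gamma)>\delta_\Gamma-1$ for these groups, as in \cite{Dufloux}.

\end{document}
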